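\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\ddiv}{\mathrm{div}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Obstructions to positive $Q$-curvature]{Topological obstructions to positive $Q$-curvature on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of the Paneitz operator and of the Gursky--Malchiodi flow in dimensions $n\ge5$ rests on two sign conditions, $R\ge0$ and $Q\ge0$. We show that on complete manifolds the second condition restricts the topology beyond the first, in every such dimension.

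We prove that a complete manifold of dimension $n\ge3$ with $R\ge0$ and $Q\ge0$ is Ricci-flat or admits a complete metric of uniformly positive scalar curvature. No assumption is made on decay, volume growth, the Weyl tensor or the topology at infinity. Consequently, for $n\ge5$, every finitely presented group is the fundamental group of an $n$-manifold that has a complete metric with $R>0$ but none with $R\ge0$ and $Q\ge0$.

The theorem follows from a result on the inequality $\Delta R\le\kappa R^2$, for which we find the sharp threshold for $\kappa$ in each dimension. For manifolds of bounded geometry, a converse holds after multiplication by a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$, with scalar curvature $R_g$ and trace-free Ricci tensor $E_g$. Its $Q$-curvature is given by
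\begin{equation}\label{eq:Q}
2(n-1)Q_g=-\Delta_gR_g-b_n|E_g|^2+q_nR_g^2,
\end{equation}
where
\[
b_n=\frac{4(n-1)}{(n-2)^2},\qquad q_n=\frac{n^2-4}{4n(n-1)}.
\]
For $n\ge5$, the analysis of this curvature has been developed largely under the assumptions
\begin{equation}\label{eq:pos}
R_g\ge0,\qquad Q_g\ge0 .
\end{equation}
On closed manifolds satisfying \eqref{eq:pos} with $Q_g\not\equiv0$, Gursky and Malchiodi \cite{GM} proved a strong maximum principle for the Paneitz operator and solved the constant $Q$-curvature problem by a non-local flow. Hang and Yang \cite{HY} gave a variational solution. Gong, Lee and Wei \cite{GLW} proved that the flow converges for arbitrary initial energy. The conformal classes containing a metric with $R>0$ and $Q>0$ were characterized by Gursky, Hang and Lin \cite{GHL} for $n\ge6$, and by Li \cite{Li1} for $n\ge5$; see also Hang \cite{Hang}.

These results leave open which manifolds carry such metrics. In dimension four, the sign of $Q$ is a strong restriction. A closed four-manifold with $R>0$ and $Q>0$ has finite fundamental group, by Chang, Gursky and Yang \cite{CGY}. Jiang, Li and Wang \cite{JLW} proved Bonnet--Myers theorems for $Q$-curvature. Li \cite{Li2} showed that a complete open four-manifold satisfying \eqref{eq:pos} is Ricci-flat or has finite fundamental group.

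For $n\ge5$ the fundamental group need not even be finitely generated, and Li \cite[Section 9]{Li2} raises the topological effect of $Q$-curvature in higher dimensions as an open question. There are restrictions on locally conformally flat metrics \cite{CHY}. To our knowledge, however, no manifold of dimension $n\ge5$ was known to admit a complete metric with $R>0$ and no complete metric satisfying \eqref{eq:pos}. Our main result provides a general obstruction.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete manifold of dimension $n\ge3$ with $R_g\ge0$ and $Q_g\ge0$. Then either $g$ is Ricci-flat, or $M$ admits a complete metric with scalar curvature at least $1$.
\end{theorem}

On open manifolds, uniformly positive scalar curvature is strictly more restrictive than positive scalar curvature \cite{GL83}. By Theorem \ref{thm:main}, every topological obstruction to the former also obstructs the Gursky--Malchiodi conditions. We record two consequences.

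\begin{theorem}\label{thm:top}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $n\ge3$, and let $N^{n-1}$ be a closed spin manifold with nonzero Rosenberg index, for example a torus. Suppose that a closed subset of $M^n$ is a smooth domain diffeomorphic to $N\times[0,\infty)$. Then every complete metric on $M$ with $R\ge0$ and $Q\ge0$ is Ricci-flat.
\item For every $n\ge5$ and every finitely presented group $\Gamma$, there is an open $n$-manifold with fundamental group $\Gamma$ that admits a complete metric with $R>0$, but no complete metric with $R\ge0$ and $Q\ge0$.
\end{enumerate}
\end{theorem}

Part (a) applies to $\RR^2\times T^{n-2}$, which does carry complete metrics of positive scalar curvature. The same manifold shows that the following refinement of Theorem \ref{thm:main} is sharp. Set
\begin{equation}\label{eq:kappa}
\kappa_n=\frac{2n+1+\sqrt{3n(n+2)}}{n-1},
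\qquad\text{so that}\qquad
\kappa_n+\frac1{\kappa_n}=\frac{4n+2}{n-1}.
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $n\ge3$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $(M^n,g)$ be complete with $R_g>0$. Suppose that, for some $\kappa<\kappa_n$ and $\delta>0$,
\begin{equation}\label{eq:hyp}
\Delta_gR_g\le\kappa R_g^2\qquad\text{on }\{R_g<\delta\}.
\end{equation}
Then $M$ admits a complete metric with scalar curvature at least $1$.
\item For every $\kappa>\kappa_n$, the statement in (a) fails on $\RR^2\times T^{n-2}$.
\end{enumerate}
\end{theorem}

Uniformly positive scalar curvature is the natural conclusion in Theorem \ref{thm:main}, in view of the following partial converse.

\begin{theorem}\label{thm:converse}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $(M,g)$ be complete, with $R_g\ge1$ and with $|\mathrm{Rm}_g|+|\nabla\mathrm{Rm}_g|$ bounded. For all large $k$, the manifold $M\times T^k$ admits a complete metric with $\inf R>0$ and $\inf Q>0$.
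\item If $X$ is closed, $k\ge4$ and $k+\dim X\ge5$, then $\RR^k\times X$ admits a complete metric with $\inf R>0$ and $\inf Q>0$.
\end{enumerate}
\end{theorem}

In particular, $\RR^3\times T^{n-3}$ has such a metric for large $n$, and $\RR^4\times T^{n-4}$ has one for every $n\ge5$. So the obstruction on $\RR^2\times T^{n-2}$ has no analogue with a larger Euclidean factor that holds in all dimensions.

Our obstructions concern open manifolds. We do not settle whether some \emph{closed} manifold of dimension $n\ge5$ admits $R>0$ but no metric with both $R>0$ and $Q>0$. Proposition \ref{prop:closed} gives evidence that $S^2\times T^{n-2}$ is such a manifold for $5\le n\le8$.

\subsection{Novelties of the method}

The closest earlier results concern Gromov's conjecture on the critical decay of scalar curvature \cite{Gromov}. Following work in low dimensions \cite{BGS,Chen,WZ1}, Wang and Zhu \cite{WZ2} proved in every dimension $n\ge3$ that a complete metric with $R>0$, decaying at most quadratically with a supercritical constant, can be replaced by one of uniformly positive scalar curvature. The conditions \eqref{eq:pos} give no such lower bound. For instance, when $n\ge5$ the metric
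\[
\Big(1+(1+|x|^2)^{-\frac{n-4}2}\Big)^{\frac4{n-4}}|dx|^2
\]
on $\RR^n$ has $R>0$ and $Q>0$, while $R=O(|x|^{2-n})$.

Our main observation is that, under \eqref{eq:hyp}, decay of $R_g$ is itself a source of positivity. We multiply $g$ by a small power of $R_g$. The scalar curvature of the new metric $\bar g$ then controls $|\nabla\log R_g|^2$, and this yields
\[
R_{\bar g}\ge c\,e^{-2\beta\rho},
\]
where $\rho$ is a distance function of the scale-invariant metric $R_{\bar g}\,\bar g$. The condition $\kappa<\kappa_n$ is exactly what allows $\beta^2<n/(n-1)$. In that range, explicit functions of $\rho$ solve the differential inequality in Gromov's $\mu$-bubble method \cite{Gromov}, even though $\bar g$ may be incomplete. Powers of $R_g$ were used as weights in dimension four in \cite{JLW,Li2}, where they give spectral lower bounds for the Ricci curvature.

We then stretch the metric along graphs of prescribed mean curvature. We claim no novelty for this device. It comes from the regularized Jang equation of Schoen and Yau \cite{SY81}, and it has recently been used to enlarge metrics while retaining positive scalar curvature \cite{OAI,MWXYZ}. We prove in full the version that we need. The graphs are smooth, so no restriction on the dimension arises. The final assembly of rescaled compact pieces is in the spirit of \cite{WZ1,WZ2}.

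\subsection{Organization of this paper}

In Section 2, we collect elementary facts and estimate the scalar curvature of a conformally changed graph.

In Section 3, we construct barrier functions from \eqref{eq:hyp}.

In Section 4, we use barriers to produce a complete metric of uniformly positive scalar curvature.

In Section 5, we prove Theorems \ref{thm:main}--\ref{thm:sharp}.

In Section 6, we prove Theorem \ref{thm:converse} and discuss the closed case.

\subsection{Notations}

\begin{itemize}
\item[-] Manifolds are smooth, connected and without boundary, and metrics are smooth. We write $\Delta=\ddiv\,\nabla$.
\item[-] $m=n-1$ and $c_n=\frac n{n-1}=1+\frac1m$.
\item[-] $T^k$ is the $k$-dimensional torus.
\item[-] For a function $u$ on $(M,g)$,
\[
\Theta_u=(1+|\nabla u|^2)^{-1/2},\qquad \cM u=\ddiv(\Theta_u\nabla u).
\]
\item[-] For a function $h(x,t)$ on $M\times\RR$, we write $\nabla_xh$ for its gradient in $x$ and $h_t$ for its derivative in $t$.
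\end{itemize}

\section{Preliminaries}

\subsection{Elementary estimates}

The first observation is due to Gursky and Malchiodi \cite[Lemma 2.1]{GM}.

\begin{lemma}\label{lem:smp}
If $R_g\ge0$ and $Q_g\ge0$, then either $g$ is Ricci-flat, or $R_g>0$ and $\Delta R_g\le q_nR_g^2$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, we have $(-\Delta+q_nR_g)R_g\ge0$. The strong maximum principle gives $R_g>0$ or $R_g\equiv0$. In the second case, \eqref{eq:Q} forces $E_g=0$.
\end{proof}

We use the conformal transformation law in the form
\begin{equation}\label{eq:conf}
\psi^{2/m}R_{\psi^{2/m}g}=R_g-2\frac{\Delta\psi}{\psi}+c_n|\nabla\log\psi|^2 .
\end{equation}
The formula
\[
\cM u=\Theta_u\big(g^{ij}-\Theta_u^2\nabla^iu\nabla^ju\big)\nabla_i\nabla_ju
\]
shows that $|\cM u|\le\sqrt n\,|\nabla^2u|$, and that
\begin{equation}\label{eq:touch}
\cM u\le\cM v\quad\text{at every interior local maximum of }u-v .
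\end{equation}

\subsection{Scalar curvature of graphs}

Let $h$ be smooth on $M\times\RR$, and let $u$ be a smooth solution of
\begin{equation}\label{eq:pmc}
\cM u=-h(x,u).
\end{equation}
We identify the graph $\Sigma\subset(M\times\RR,g+dt^2)$ with $(M,g+du^2)$. Put $\Theta=\Theta_u$, and let $\nu=\Theta(\partial_t-\nabla u)$ be the upward unit normal. Let $B=\nabla\nu$ be the second fundamental form and $H$ its trace. Then $\Theta=\langle\nu,\partial_t\rangle$, and \eqref{eq:pmc} says that $H=h$ on $\Sigma$. Below, $\ric(\nu,\nu)$ refers to the product metric, and $h$ and its derivatives are evaluated on $\Sigma$.

\begin{lemma}\label{lem:jacobi}
We have
\begin{equation}\label{eq:jacobi}
\Delta_\Sigma\Theta+\big(|B|^2+\ric(\nu,\nu)+\langle\nabla_xh,\nu\rangle\big)\Theta=(1-\Theta^2)h_t .
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_t$ is parallel, $\nabla^\Sigma\Theta=B(\partial_t^\top)$. The Codazzi equation and $\ric(\partial_t,\cdot)=0$ give
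\[
\Delta_\Sigma\Theta=\langle\nabla^\Sigma H,\partial_t^\top\rangle-\big(|B|^2+\ric(\nu,\nu)\big)\Theta .
\]
As $H=h$ and $\partial_t^\top=\partial_t-\Theta\nu$, the first term on the right equals $(1-\Theta^2)h_t-\Theta\langle\nabla_xh,\nu\rangle$.
\end{proof}

\begin{lemma}\label{lem:graph}
Assume $h_t\le0$. Let $w:\RR\to\RR$ be smooth, and set
\[
\psi=\Theta e^{-w(u)},\qquad g'=\psi^{2/m}(g+du^2).
\]
Then
\[
\psi^{2/m}R_{g'}\ge\min\big\{R_g,\;R_g+c_nh^2-2|\nabla_xh|\big\}-2|w''|-2|h||w'|-n|w'|^2 .
\]
\end{lemma}

\begin{proof}
Write $X=\nabla^\Sigma\log\Theta$ and $Y=\nabla^\Sigma(w(t))$. By \eqref{eq:conf} on $\Sigma$,
\begin{align*}
\psi^{2/m}R_{g'}={}&R_\Sigma-2\frac{\Delta_\Sigma\Theta}\Theta+2\Delta_\Sigma (w(t))\\
&+c_n|X|^2+2(2-c_n)\langle X,Y\rangle-(2-c_n)|Y|^2 .
\end{align*}
Since $0<2-c_n<1$ and $2|X||Y|\le|X|^2/m+m|Y|^2$, the second line is at least $|X|^2-n|w'|^2$. Moreover $\Delta_\Sigma t=-H\Theta$, so
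\[
\Delta_\Sigma(w(t))\ge-|w''|-|h||w'|.
\]

Let $s=\sqrt{1-\Theta^2}$. This is the length both of $\partial_t^\top$ and of the horizontal part of $\nu$. The Gauss equation $R_\Sigma=R_g-2\ric(\nu,\nu)+H^2-|B|^2$ and \eqref{eq:jacobi} give
\begin{equation}\label{eq:g1}
R_\Sigma-2\frac{\Delta_\Sigma\Theta}\Theta+|X|^2\ge R_g+H^2+|B|^2+|X|^2-2s|\nabla_xh| .
\end{equation}
Choose a unit tangent vector $e_1$ with $\partial_t^\top=se_1$. Then $|X|\ge s|B_{11}|/\Theta$, and the Cauchy--Schwarz inequality gives
\[
|B|^2+|X|^2\ge\frac{B_{11}^2}{\Theta^2}+\frac{(H-B_{11})^2}{m}\ge\frac{H^2}{m+\Theta^2}.
\]
Finally,
\[
1+\frac1{m+\Theta^2}\ge c_n-\frac{\Theta^2}{m^2}\ge c_n\Big(1-\frac{\Theta^2}2\Big)\ge c_ns .
\]
Thus the right side of \eqref{eq:g1} is at least $R_g+s(c_nh^2-2|\nabla_xh|)$. The lemma follows because $0\le s\le1$.
\end{proof}

\section{Construction of barriers}

\begin{definition}\label{def:barrier}
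A metric $g$ with $R_g>0$ on an open manifold $M$, not necessarily complete, \emph{has barriers} if every nonempty compact set $\Omega$ lies in a compact set $\Omega'$ with the following property. For every $K\ge1$ there is a smooth function $h_0:M\to[-K,K]$ such that
\[
h_0=-K\text{ on }\Omega,\qquad h_0=K\text{ on }M\setminus\Omega',\qquad R_g+c_nh_0^2-2|\nabla h_0|>0\text{ on }M.
\]
\end{definition}

It is important that $\Omega'$ does not depend on $K$. In this section, $M$ is open and $g$ satisfies the hypotheses of Theorem \ref{thm:sharp}(a). We show that a conformal metric has barriers.

\subsection{A conformal change}

Write $R=R_g$. We may assume $\kappa>1$. Fix $a$ with
\[
\frac1{\kappa_n}<a<\frac1\kappa,
\]
and define $\gamma,\beta>0$ by
\[
\gamma^2=a-\frac{n-2}{4m}a^2,\qquad \beta=\frac{1-a/m}{2\gamma}.
\]
Using $1+n(n-2)=m^2$, we compute
\[
4m^2\gamma^2(c_n-\beta^2)=4nma-n(n-2)a^2-(m-a)^2=m^2a\Big(\frac{4n+2}m-a-\frac1a\Big).
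\]
Since $1/\kappa_n<a<1$, it follows from \eqref{eq:kappa} that
\begin{equation}\label{eq:beta}
\beta^2<c_n .
\end{equation}

Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. For $s>0$ put
\[
\zeta(s)=\frac a2\int_0^s\chi(\xi)\,\xi^{\frac a2-1}\,d\xi .
\]
The function $\zeta$ is positive, nondecreasing and concave. It equals $s^{a/2}$ for $s\le\delta/2$ and is constant for $s\ge\delta$. Also
\[
\chi(s)s^{a/2}\le\zeta(s)\le s^{a/2},
\]
so $2s\zeta'(s)\le a\zeta(s)$. Set
\[
\phi=\zeta(R),\qquad \bar g=\phi^{2/m}g,\qquad \bar R=R_{\bar g},\qquad S=\phi^{2/m}\bar R .
\]
Note that $\bar R\,\bar g=Sg$.

\begin{lemma}\label{lem:conf}
We have $S>0$ and $S\ge c_n|\nabla\log\phi|_g^2$. If $\rho$ is the distance from a fixed point in the metric $Sg$, then $\rho$ is proper and
\begin{equation}\label{eq:lower}
\bar R\ge c_0e^{-2\beta\rho}
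\end{equation}
for some $c_0>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:conf},
\begin{equation}\label{eq:S}
S=R-\frac{2\zeta'(R)}{\zeta(R)}\Delta R-\frac{2\zeta''(R)}{\zeta(R)}|\nabla R|^2+c_n|\nabla\log\phi|^2 .
\end{equation}
The second term vanishes where $R\ge\delta$. By \eqref{eq:hyp}, it is at least $-a\kappa R$ elsewhere. The third term is nonnegative. Hence
\begin{equation}\label{eq:S1}
S\ge(1-a\kappa)R+c_n|\nabla\log\phi|^2,
\end{equation}
which proves the first two claims.

On $\{R\le\delta/2\}$, the last two terms of \eqref{eq:S} add up to
\[
\Big(a\big(1-\tfrac a2\big)+\tfrac14c_na^2\Big)|\nabla\log R|^2=\gamma^2|\nabla\log R|^2 .
\]
So $S\ge\gamma^2|\nabla\log R|^2$ there, and $\log\min\{R,\delta/2\}$ is $\gamma^{-1}$-Lipschitz for the metric $Sg$. Therefore
\begin{equation}\label{eq:Rlower}
R\ge c\,e^{-\rho/\gamma}
\end{equation}
for some $c>0$. Since $\phi\le R^{a/2}$, inequality \eqref{eq:S1} gives
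\[
\bar R\ge(1-a\kappa)R^{1-a/m},
\]
and \eqref{eq:lower} follows.

By \eqref{eq:S1} and \eqref{eq:Rlower}, $S$ has a positive lower bound on each sublevel set of $\rho$. Curves that start at the base point and have bounded length for $Sg$ therefore have bounded length for $g$. As $g$ is complete, $\rho$ is proper.
\end{proof}

\subsection{The barrier functions}

\begin{proposition}\label{prop:barrier}
The metric $\bar g$ has barriers.
\end{proposition}

\begin{proof}
By \eqref{eq:beta}, we can fix $\theta$ with $\beta<\theta<\sqrt{c_n}$. Put $\tau=1-\theta^2/c_n\in(0,1)$. Call a locally Lipschitz function $h$ \emph{admissible} on a set if, almost everywhere on that set,
\begin{equation}\label{eq:adm}
\bar R+c_nh^2-2|dh|_{\bar g}\ge\frac\tau2\bar R .
\end{equation}
Constants are admissible, and so are the maximum and the minimum of two admissible functions. Given a nonempty compact set $\Omega$, we join three admissible functions.

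\smallskip\noindent\textbf{Step 1: the inner function.}
Let $\bar d$ be the $\bar g$-distance to $\Omega$. Choose $r>0$ so small that $\Omega_1=\{\bar d\le r\}$ is compact. The function $h_1=-2/\bar d$ satisfies $2|dh_1|_{\bar g}\le h_1^2$, so it is admissible on $M\setminus\Omega$.

\smallskip\noindent\textbf{Step 2: the middle function.}
For $T>0$, set
\[
h_2=\eta\sinh\big(\theta(\rho-T)\big),\qquad \eta=\Big(\frac{\tau c_0}{2c_n}\Big)^{1/2}e^{-\beta(T+1)} .
\]
Since $|d\rho|_{\bar g}^2\le\bar R$ almost everywhere, Young's inequality gives
\[
2|dh_2|_{\bar g}\le c_n\eta^2\cosh^2\big(\theta(\rho-T)\big)+\frac{\theta^2}{c_n}\bar R
=c_nh_2^2+c_n\eta^2+(1-\tau)\bar R .
\]
On the compact set $\Omega_2=\{\rho\le T+1\}$ we have $c_n\eta^2\le\tau\bar R/2$, by \eqref{eq:lower}. So $h_2$ is admissible on $\Omega_2$.

Because $\theta>\beta$, we have $h_2\to-\infty$ uniformly on $\Omega_1$ as $T\to\infty$. Fix $T$ so that $h_2\le-2/r$ on $\Omega_1$. In particular, $\Omega_1\subset\{\rho<T\}$.

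\smallskip\noindent\textbf{Step 3: the outer function.}
Let $d$ be the distance to $\Omega_2$ in the complete metric $g$. For $d_0>0$, define on $\{d<d_0\}$
\[
h_3=\phi^{-1/m}k,\qquad k=\frac2{d_0-d}.
\]
Then $2|\nabla k|_g\le k^2$. By Lemma \ref{lem:conf},
\begin{align*}
\phi^{2/m}\big(\bar R+c_nh_3^2-2|dh_3|_{\bar g}\big)
&\ge S+\frac{k^2}m-\frac{2k}m|\nabla\log\phi|_g\\
&\ge S-\frac1m|\nabla\log\phi|_g^2\ \ge\ \Big(1-\frac1n\Big)S .
\end{align*}
So $h_3$ is admissible. Fix $d_0$ so large that $h_3<\eta\sinh\theta$ on $\Omega_2$. The set $\Omega'=\{d\le d_0\}$ is compact.

\smallskip\noindent\textbf{Step 4: joining and smoothing.}
Define
\[
h=\begin{cases}
-\infty&\text{on }\Omega,\\
h_1&\text{on }\Omega_1\setminus\Omega,\\
\max\{-2/r,\,h_2\}&\text{on }\Omega_2\setminus\Omega_1,\\
\max\{\eta\sinh\theta,\,h_3\}&\text{on }\{0<d<d_0\},\\
+\infty&\text{on }\{d\ge d_0\}.
\end{cases}
\]
This is a continuous map to $[-\infty,\infty]$. Where it is finite, it is locally Lipschitz and admissible.

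For $K\ge1$, the truncation $h_K=\max\{-K,\min\{h,K\}\}$ is Lipschitz and admissible on $M$. It equals $-K$ near $\Omega$ and $K$ near $\{d\ge d_0\}$. Mollify it in finitely many charts covering $\Omega'$ and combine the results by a partition of unity. This gives smooth functions $h_0$ with values in $[-K,K]$ that equal $h_K$ on $\Omega\cup(M\setminus\Omega')$ and converge uniformly to $h_K$. The upper bound for $|dh_K|_{\bar g}$ in \eqref{eq:adm} is a continuous function, so $|dh_0|_{\bar g}$ obeys the same bound up to an error that tends uniformly to zero. As $\min_{\Omega'}\bar R>0$, a sufficiently fine approximation satisfies Definition \ref{def:barrier}.
\end{proof}

\section{Construction of the complete metric}

Throughout this section, $g$ denotes any metric with $R_g>0$ that has barriers on an open manifold $M^n$, $n\ge3$. It need not be complete. We first make a compact region arbitrarily long and shrink everything outside it by an arbitrary factor, with a lower curvature bound that depends on neither choice.

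\begin{proposition}\label{prop:stretch}
Let $\Omega\subset\Omega'$ be as in Definition \ref{def:barrier}. Let $D$ and $D'$ be compact sets with $D\subset\operatorname{int}\Omega$ and $\Omega'\subset\operatorname{int}D'$. There is $\sigma>0$ such that, for all $\lambda\in(0,1]$ and $\ell>0$, some metric $g'$ on $M$ has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $g'=g$ near $D$, and $g'=\lambda g$ near $M\setminus\operatorname{int}D'$.
\item $R_{g'}\ge\sigma$ on $D'$.
\item Every curve in $D'$ from $D$ to $\partial D'$ has $g'$-length at least $\ell$.
\end{enumerate}
\end{proposition}

\subsection{The prescribed mean curvature equation}

We begin by fixing data that do not depend on $\lambda$ or $\ell$. Choose smooth functions $\chi_\pm:M\to[0,1]$ such that:
\begin{itemize}
\item[-] $\chi_-=0$ near $D$, and $Z_-:=\supp(1-\chi_-)\subset\operatorname{int}\Omega$;
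\item[-] $\chi_+=1$ near $\Omega'$, and $\supp\,\chi_+\subset\operatorname{int}D'$.
\end{itemize}
Put $Z_+=D'\cap\supp(1-\chi_+)$. This is a compact set disjoint from $\Omega'$. By doubling a larger compact domain and extending the metric, we embed a neighborhood of $D'$ isometrically in a closed manifold $(\hat M,g)$. No curvature condition is needed outside $D'$.

Choose $r>0$ smaller than the injectivity radius of $\hat M$, such that $B_r(p)\subset\Omega$ for $p\in Z_-$ and $B_r(p)\cap\Omega'=\emptyset$ for $p\in Z_+$. Let $\omega:[0,r)\to[0,\infty)$ be smooth, with $\omega=0$ on $[0,r/2]$ and $\omega(s)=(r-s)^{-1}$ near $r$. For $\omega_p=\omega(d(p,\cdot))$ we have
\[
\cM\omega_p=\frac{\omega''}{(1+\omega'^2)^{3/2}}+\frac{\omega'}{(1+\omega'^2)^{1/2}}\,\Delta d(p,\cdot).
\]
Both terms are bounded, so there is $K_0\ge0$ such that
\begin{equation}\label{eq:K0}
\cM\omega_p\le K_0\quad\text{on }B_r(p),\quad\text{for all }p\in\hat M .
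\end{equation}

Take $K=K_0+2$ and the corresponding $h_0$ from Definition \ref{def:barrier}, and extend $h_0$ to $\hat M$ by the constant $K$. Choose $\sigma>0$ and $\epsilon\in(0,\frac12]$ with
\begin{equation}\label{eq:sigma}
\min\big\{R_g,\;R_g+c_nh_0^2-2|\nabla h_0|\big\}\ge3\sigma\ \text{ on }D',\qquad 6c_nK\epsilon\le\sigma .
\end{equation}

Let $\vartheta$ be a smooth, even, convex function with $\vartheta(s)=|s|$ for $|s|\ge\epsilon$. Define the regularized maximum and minimum
\[
y\vee z=\tfrac12\big(y+z+\vartheta(y-z)\big),\qquad y\wedge z=\tfrac12\big(y+z-\vartheta(y-z)\big).
\]
They agree with $\max$ and $\min$ when $|y-z|\ge\epsilon$. In general,
\[
0\le y\vee z-\max\{y,z\}\le\epsilon,\qquad 0\le\min\{y,z\}-y\wedge z\le\epsilon.
\]
For each operation, the two partial derivatives are nonnegative and add up to $1$. Wherever the derivative in $y$ is nonzero, the value is within $\epsilon$ of $y$.

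For parameters $L\ge1$ and $\Lambda\ge K+2$, set
\[
h(x,t)=\Big[\Big(h_0(x)-\frac{\epsilon t}L\Big)\vee(-\Lambda t)\Big]\wedge\Lambda(L-t).
\]

\begin{lemma}\label{lem:h}
The function $h$ has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $h_t\le-\epsilon/L$, $\ |\nabla_xh|\le|\nabla h_0|$, and $h(x,0)\ge0\ge h(x,L)$.
\item On $D'\times[0,L]$, we have $|h|\le K+1$ and $R_g+c_nh^2-2|\nabla_xh|\ge2\sigma$.
\item If $x\in\Omega$ and $0\le\Lambda t\le K-1$, then $h(x,t)=-\Lambda t$.
\item If $x\notin\Omega'$ and $0\le\Lambda(L-t)\le K-1$, then $h(x,t)=\Lambda(L-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ denote the expression in square brackets.

The derivative $h_t$ is a convex combination of $-\epsilon/L$ and $-\Lambda$, and $\nabla_xh$ is $\nabla h_0$ times a number in $[0,1]$. At $t=0$ we have $0\le z\le K+\epsilon\le\Lambda L-\epsilon$, so $h=z\ge0$. At $t=L$ we have $h\le\min\{z,0\}$. This proves (a).

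For $0\le t\le L$ we have $|z|\le K+\epsilon$, and hence $|h|\le K+1$. Where $\nabla_xh=0$, the second inequality in (b) follows from $R_g\ge3\sigma$. Where $\nabla_xh\ne0$, we have $|h-z|\le\epsilon$ and $|z-h_0|\le2\epsilon$. Then $h^2\ge h_0^2-6K\epsilon$, and \eqref{eq:sigma} gives (b).

In case (c), $-\Lambda t\ge-K+1$, so $z=-\Lambda t$. Since $\Lambda(L-t)=z+\Lambda L$, we get $h=z$.

In case (d), $0\le t\le L$, so $z=K-\epsilon t/L\ge\Lambda(L-t)+\epsilon$. Thus $h=\Lambda(L-t)$.
\end{proof}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:pmc} has a smooth solution $u$ on $\hat M$ with
\begin{equation}\label{eq:grad}
0\le u\le L,\qquad \Theta_u\ge\frac1{C_1L},
\end{equation}
where $C_1\ge2$ is independent of $L$ and $\Lambda$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, replace $h$ in \eqref{eq:pmc} by
\[
h^s=sh+(1-s)\frac\epsilon L\Big(\frac L2-t\Big).
\]
Each $h^s$ satisfies Lemma \ref{lem:h}(a). For $s=0$, the constant $L/2$ is a solution.

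Let $u$ be a solution for some $s$. At a maximum of $u$ we have $h^s(x,u)\ge0$, so $u\le L$. Likewise $u\ge0$. At a minimum of $\Theta=\Theta_u$, identity \eqref{eq:jacobi} gives
\[
\frac\epsilon L(1-\Theta^2)\le C_0\Theta,\qquad C_0=\max_{\hat M}\big(|\ric_g|+|\nabla h_0|\big).
\]
Since $\Theta^2\le\Theta$, we obtain \eqref{eq:grad} with $C_1=2+C_0/\epsilon$.

For fixed $L$ and $\Lambda$, the equations are therefore uniformly elliptic along their solutions. The H\"older estimate for the gradient and the Schauder estimates \cite[Chapters 13 and 6]{GT} bound all derivatives of $u$, uniformly in $s$. So the set of $s$ for which a solution exists is closed. The linearized operator is an elliptic divergence-form operator plus the strictly negative potential $h^s_t$. It is invertible, so this set is also open.
\end{proof}

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:flat}
Fix $L$ and let $\Lambda\to\infty$. Then $u\to0$ in $C^3$ on a neighborhood of $Z_-$, and $u\to L$ in $C^3$ on a neighborhood of $Z_+$.
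\end{lemma}

\begin{proof}
Work on $B_r=B_r(p)$. Put $v=u$ if $p\in Z_-$, and $v=L-u$ if $p\in Z_+$. Then $0\le v\le L$. By Lemma \ref{lem:h}(c),(d) and the monotonicity of $h$ in $t$,
\begin{equation}\label{eq:v}
\cM v=\Lambda v\ \text{ where }\Lambda v\le K-1,\qquad \cM v\ge K-1\ \text{ elsewhere.}
\end{equation}

The function $v-\omega_p$ attains its maximum at some $x_0\in B_r$. By \eqref{eq:touch} and \eqref{eq:K0}, we have $\cM v(x_0)\le K_0<K-1$. So \eqref{eq:v} gives $\Lambda v(x_0)\le K_0$. On $B_{r/2}$ we have $v\le v(x_0)$, and therefore
\[
\cM v=\Lambda v\qquad\text{on }B_{r/2}.
\]

Let $r/4\le r'<r''\le r/2$ and $\mu=\sup_{B_{r''}}v$. Fix a smooth function $\xi$ with values in $[0,1]$, equal to $0$ on $B_{r'}$ and to $1$ on $\partial B_{r''}$. If $v-\mu\xi$ is positive somewhere in $B_{r''}$, it has an interior maximum point $x_1$, where
\[
\Lambda v(x_1)\le\cM(\mu\xi)(x_1)\le C\mu .
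\]
In either case $\sup_{B_{r'}}v\le C\mu/\Lambda$. Applying this twice gives $\sup_{B_{r/4}}v\le C\Lambda^{-2}$. Here and below, $C$ may depend on $L$ but not on $\Lambda$.

In the metric $\Lambda g$, the function $\tilde v=\Lambda^{1/2}v$ solves $\cM\tilde v=\tilde v$ on $B_{r/4}$. It is bounded, and its gradient is bounded by $C_1L$. Apply the interior H\"older estimate for the gradient on unit balls of $\Lambda g$. Then regard the equation as linear and homogeneous in $\tilde v$, and apply the Schauder estimates. After scaling back,
\[
\|v\|_{C^3(B_{r/8})}\le C\Lambda^{3/2}\sup_{B_{r/4}}v\le C\Lambda^{-1/2}.
\]
Finitely many of the balls $B_{r/8}(p)$ cover $Z_-\cup Z_+$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stretch}}

Write $\lambda=e^{-2A/m}$ with $A\ge0$. Fix a smooth function $w_0:\RR\to[0,1]$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$, and put $w(t)=Aw_0(t/L)$. Since $m\ge2$, we can fix $L$ so large that
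\begin{equation}\label{eq:L}
2|w''|+2(K+1)|w'|+n|w'|^2\le\sigma,\qquad \Big(\frac{e^{-A}}{C_1L}\Big)^{1/m}L\ge\ell .
\end{equation}
With $u$ from Lemma \ref{lem:exist}, define on $M$
\[
\hat u=\chi_-\chi_+u+(1-\chi_+)L,\qquad
g'=\big(\Theta_{\hat u}\,e^{-w(\hat u)}\big)^{2/m}\big(g+d\hat u^2\big).
\]
Then $\hat u=0$ near $D$ and $\hat u=L$ near $M\setminus\operatorname{int}D'$. This gives (a).

Near each point of $D'\setminus(Z_-\cup Z_+)$ we have $\hat u=u$. There, Lemma \ref{lem:graph}, Lemma \ref{lem:h} and \eqref{eq:L} give
\[
\big(\Theta_ue^{-w(u)}\big)^{2/m}R_{g'}\ge\sigma.
\]
The factor on the left is at most $1$, so $R_{g'}\ge\sigma$. By Lemma \ref{lem:flat}, as $\Lambda\to\infty$ the metric $g'$ converges in $C^2$ to $g$ near $Z_-$ and to $\lambda g$ near $Z_+$. Both limits have scalar curvature at least $3\sigma$ on $D'$. So (b) holds for large $\Lambda$.

For large $\Lambda$, \eqref{eq:grad} and Lemma \ref{lem:flat} also give $\Theta_{\hat u}\ge(C_1L)^{-1}$ on all of $D'$. Hence
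\[
g'\ge\Big(\frac{e^{-A}}{C_1L}\Big)^{2/m}d\hat u^2\qquad\text{on }D'.
\]
Along a curve from $D$ to $\partial D'$, the function $\hat u$ passes from $0$ to $L$. So (c) follows from \eqref{eq:L}. \qed

\subsection{Global construction}

\begin{proposition}\label{prop:global}
If an open manifold $M^n$, $n\ge3$, has a metric with barriers, then it admits a complete metric with scalar curvature at least $1$.
\end{proposition}

\begin{proof}
Choose an exhaustion $D_0\subset D_1\subset\cdots$ of $M$ by nonempty compact sets such that Proposition \ref{prop:stretch} applies to each pair $(D,D')=(D_{j-1},D_j)$. Let $\sigma_j$ be the resulting constants. These are all fixed before any scaling factor is chosen. Put
\[
\lambda_j=\min\{1,\sigma_{j+1}\},\qquad \mu_1=1,\qquad\mu_{j+1}=\lambda_j\mu_j .
\]
Let $g_j$ be the metric given by Proposition \ref{prop:stretch} for the $j$-th pair, with $\lambda=\lambda_j$ and $\ell=\mu_j^{-1/2}$. Define
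\[
g_\infty=g_1\ \text{ on }D_1,\qquad g_\infty=\mu_jg_j\ \text{ on }D_j\setminus D_{j-1}\quad(j\ge2).
\]
Near $\partial D_j$, both adjacent formulas equal $\mu_{j+1}g$. So $g_\infty$ is smooth.

Its scalar curvature is at least $\sigma_1$ on $D_1$, and at least $\sigma_j/\mu_j\ge1$ on $D_j\setminus D_{j-1}$ for $j\ge2$. A divergent curve crosses all but finitely many of these regions, and each crossing has length at least $1$. Thus $g_\infty$ is complete, and a constant multiple of it has scalar curvature at least $1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
If $M$ is closed, rescale $g$. If $M$ is open, combine Propositions \ref{prop:barrier} and \ref{prop:global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $q_n<1<\kappa_n$, this follows from Lemma \ref{lem:smp} and Theorem \ref{thm:sharp}(a).
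\end{proof}

For the applications we use the band width estimate of Zeidler and Cecchini.

\begin{proposition}[{\cite{Zeidler,Cecchini}}]\label{prop:band}
Let $N$ be a closed spin manifold with nonzero Rosenberg index. There is a constant $C$ such that, for every metric on $N\times[0,1]$ with $R\ge1$, the distance between the two boundary components is at most $C$.
\end{proposition}

The hypothesis holds for tori and for spin manifolds with nonzero $\hat A$-genus. Suppose that $N\times[0,\infty)$ is a closed domain in a complete manifold. Then the distance from $N\times\{0\}$ to $N\times\{s\}$ tends to infinity with $s$. Therefore:
\begin{equation}\label{eq:noupsc}
\text{a manifold as in Theorem \ref{thm:top}(a) has no complete metric with }R\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Use polar coordinates $(r,\theta)$ on $\RR^2$ and a flat metric $|dx|^2$ on $T^{n-2}$. Put
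\[
\alpha=\frac{1+\kappa_n^{-1}}n<\frac2n,\qquad \varrho=1+\tfrac12\log\cosh2r,
\]
and
\begin{equation}\label{eq:example}
g=dr^2+\varrho^{2\alpha}\Big(\tfrac14\tanh^2(2r)\,d\theta^2+|dx|^2\Big).
\end{equation}
This metric is smooth and complete. The scalar curvature of a metric $dr^2+\sum_if_i(r)^2dx_i^2$ is
\[
-2\sum_i\frac{f_i''}{f_i}-2\sum_{i<j}\frac{f_i'f_j'}{f_if_j}.
\]
Hence
\[
R_g=m\alpha(2-n\alpha)\frac{\tanh^2 2r}{\varrho^2}+\frac1{\cosh^2 2r}\Big(16-\frac{(8n-4)\alpha}\varrho\Big)>0 .
\]

Let $z=m\alpha$. Up to terms that decay exponentially together with their derivatives, $R_g=z(2-c_nz)\varrho^{-2}$, and the Laplacian on radial functions is $\partial_\varrho^2+z\varrho^{-1}\partial_\varrho$. Thus
\[
\lim_{r\to\infty}\frac{\Delta R_g}{R_g^2}=\frac{6-2z}{z(2-c_nz)}
=\frac{6c_n-2-2\kappa_n^{-1}}{1-\kappa_n^{-2}}=\kappa_n .
\]
Here we used $c_nz=1+\kappa_n^{-1}$ and $6c_n-2=\kappa_n+\kappa_n^{-1}$.

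For small $\delta$, the set $\{R_g<\delta\}$ lies outside any given compact set. So \eqref{eq:hyp} holds for every $\kappa>\kappa_n$, with a suitable $\delta$. By \eqref{eq:noupsc} with $N=T^{n-1}$, the manifold has no complete metric with $R\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Part (a) follows from Theorem \ref{thm:main} and \eqref{eq:noupsc}.

For (b), recall that positive scalar curvature is preserved by surgeries of codimension at least three, with the metric changed only near the surgery sphere \cite{GL80,SY79}. Start from $\RR^2\times T^{n-2}$ with the metric \eqref{eq:example}. Take the connected sum with the cylinder $\RR\times S^{n-1}$, and with one copy of $S^1\times S^{n-1}$ for each generator of $\Gamma$. The result is orientable, so embedded circles have trivial normal bundles. Perform surgery on disjoint circles representing the generators of $\pi_1(T^{n-2})$ and the relators of $\Gamma$. These surgeries have codimension $n-1\ge3$.

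We obtain a manifold $M$ with fundamental group $\Gamma$ and a complete metric of positive scalar curvature. It has three ends, one of which is $T^{n-1}\times[0,\infty)$. By (a), a complete metric on $M$ with $R\ge0$ and $Q\ge0$ would be Ricci-flat. This is impossible, since a complete manifold with $\ric\ge0$ has at most two ends \cite{CG}.
\end{proof}

\section{Existence results and the closed case}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}[Proof of (a)]
For each $k\ge1$, we choose $\varphi>0$ and $\lambda\in[1,\sup R_g]$ with
\[
-\frac{4k}{k+1}\Delta\varphi+R_g\varphi=\lambda\varphi .
\]
If $M$ is closed, take a first eigenfunction. If $M$ is open, take $\lambda=1$. Since $R_g-1\ge0$, the operator $-\frac{4k}{k+1}\Delta+R_g-1$ has positive first Dirichlet eigenvalue on every bounded domain, so a positive solution exists \cite[Theorem 1]{FCS}.

Pull the equation back by exponential maps to balls of a fixed radius. The curvature bounds, the Harnack inequality and the Schauder estimates give
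\[
|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi,
\]
with $C$ independent of $k$.

Let $f=\varphi^{2/(k+1)}$ and $G=g+f^2|dx|^2$ on $M\times T^k$. This metric is complete, and
\[
R_G=R_g-\frac{4k}{k+1}\frac{\Delta\varphi}\varphi=\lambda .
\]
The Ricci tensor of $G$ is $\ric_g-kf^{-1}\nabla^2f$ on $TM$, and its mixed components vanish. On the torus directions it has the eigenvalue
\[
-f^{-1}\Delta f-(k-1)|\nabla\log f|^2,
\]
with multiplicity $k$. Since $|\nabla f|+|\nabla^2f|\le Cf/k$, we get $|\ric_G|^2\le C$, independently of $k$.

Let $n=\dim M+k$. We have $q_n\ge\frac14$ for $n\ge4$, and $b_n\to0$ as $n\to\infty$. By \eqref{eq:Q},
\[
2(n-1)Q_G\ge\tfrac14-Cb_n\ge\tfrac18
\]
for all large $k$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $n=k+\dim X$. Give $\RR^4$ the metric $ds^2+\tanh^2\!s\,g_{S^3}$, and put $y=\cosh^{-2}s\in(0,1]$. The Ricci eigenvalues are $6y$, once, and $2+4y$, three times. Also $\Delta y=4y-12y^2$. On the product with flat $\RR^{n-4}$, we therefore have
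\[
R=6(1+3y),\qquad |E|^2=3(1-y)^2+\frac{n-4}{4n}R^2,
\]
and
\[
2(n-1)Q=216y^2-72y+36\Big(q_n-\frac{n-4}{4n}b_n\Big)(1+3y)^2-3b_n(1-y)^2 .
\]
For $n=5$, the right side equals
\[
\tfrac1{12}\big(11-286y+3203y^2\big).
\]
For $n\ge6$, we have $q_n\ge\frac14$, $\frac{n-4}{4n}b_n\le\frac19$ and $b_n\le\frac54$. So the right side is at least
\[
\tfrac14\big(5-138y+1029y^2\big).
\]
Both quadratics have negative discriminant. Hence $\inf R>0$ and $\inf Q>0$.

Now replace $\RR^{n-4}$ by $\RR^{k-4}\times(X,j^2g_X)$, where $g_X$ is any metric on $X$. As $j\to\infty$, the functions $R$, $\Delta R$ and $|E|^2$ converge uniformly to those above. A large $j$ gives the required metric.
\end{proof}

\subsection{The closed case}

By Theorem \ref{thm:converse}(a), an obstruction on closed manifolds that goes beyond positive scalar curvature cannot persist under products with tori of large dimension. The next computation exhibits an obstruction of this kind within a special class of metrics.

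\begin{proposition}\label{prop:closed}
Let $n\ge5$. Consider metrics on $S^2\times T^{n-2}$ of the form
\[
g=g_0+\sum_{i,j}G_{ij}\,dx^idx^j,
\]
where $g_0$ is a metric on $S^2$ and $G$ is a positive definite matrix of functions on $S^2$. Such a metric with $R_g>0$ and $Q_g>0$ exists if and only if $n\ge9$.
\end{proposition}

\begin{proof}
Put $\theta_n=q_n/b_n+1/n$. Then \eqref{eq:Q} reads
\[
2(n-1)Q=-\Delta R+b_n\big(\theta_nR^2-|\ric|^2\big).
\]
The inequality $\theta_n>\frac12$ is equivalent to $(n+2)(n-2)^2>8(n-1)^2$, that is, to $n\ge9$. The standard product metric has $|\ric|^2=R^2/2$, so it has $Q>0$ in these dimensions.

Conversely, suppose that $R>0$ and $Q>0$. Divide by $R$ and integrate. Since $\int R^{-1}\Delta R=\int|\nabla\log R|^2\ge0$, we obtain
\[
\int\frac{|\ric|^2}R<\theta_n\int R .
\]
Let $V$ be the trace of $\ric$ over the tangent planes of $S^2$. The trace over the torus directions is
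\[
R-V=-\Delta_g\log\sqrt{\det G},
\]
so $\int V=\int R$. Moreover,
\[
\frac{|\ric|^2}R\ge\frac{V^2}{2R}\ge V-\frac R2 .
\]
Integrating gives $\theta_n>\frac12$.
\end{proof}

We do not know whether the restriction on the form of the metric can be removed when $5\le n\le8$.

\end{document}
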